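\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ot}{\otimes}

\title{Supermoduli space with Ramond punctures is not a union\\ of $g-1$ projected open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A complex supermanifold $\mathfrak X$ is a thickening of an ordinary manifold $M$ in anticommuting directions. It is \emph{projected} if it retracts holomorphically onto $M$, and \emph{split} if it is the total space of an odd vector bundle on $M$. Both properties hold locally, so their failure can be measured by counting. We write $\nu(\mathfrak X)$ for the least number of projected open sets that cover $\mathfrak X$. These sets are open in the classical topology and need not be connected. We study this number for the supermoduli space $\M_{g,n,2r}$ of genus $g$ super Riemann surfaces with $n$ Neveu-Schwarz (NS) punctures and $2r$ Ramond punctures. In superstring theory it counts the patches needed if the odd moduli are to be integrated out holomorphically on each patch.

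Donagi and Witten \cite{DW1} showed that $\M_{g,0,0}$ is not projected for $g\ge5$, and that the even component of $\M_{g,1,0}$ is not projected for $g\ge2$. The first statement is now known for all $g\ge3$ \cite{DN,CDN}. With Ramond punctures, Donagi and Ott \cite{DO} proved that $\M_{g,0,2r}$ is not projected for $g\ge5r+1$, and Wang \cite{Wang} treated $\M_{g,n,2r}$ for $g\ge n+5r+3$. These results say that $\nu\ge2$. Our main result is that $\nu$ grows with the genus, whatever the number of punctures.

\begin{theorem}\label{main}
Let $g\ge2$, $n\ge0$ and $r\ge1$. The $(g-1)$-st power of the first obstruction class of $\M_{g,n,2r}$ is non-zero, and
\[ \nu(\M_{g,n,2r})\ge g. \]
\end{theorem}

We label the punctures and write $\M=\M_{g,n,2r}$. Theorem \ref{main} for unlabelled punctures follows by pullback. The bound survives on an infinite cover of $\M$, where it is exact. Let $\M^{\rm Tor}$ be the Torelli cover, on which a symplectic basis of $H_1(C,\Z)$ is chosen for the underlying compact curve $C$. Above it lies the Johnson cover $\M^{\rm Joh}$. This is pulled back, using the first puncture, from the cover of $M_{g,1}$ defined by the group generated by Dehn twists about separating curves. Finally, for an open subset $O$ of the moduli space $A_g$ of principally polarized abelian varieties, let $\M|_O\subset\M$ be the open set where the Jacobian of $C$ lies in $O$.

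\begin{theorem}\label{sharp}
Let $g\ge2$, $n\ge0$ and $r\ge1$.
\begin{enumerate}
\item[\rm(a)] $\nu(\M^{\rm Tor})=g$.
\item[\rm(b)] $\nu(\M|_O)=g$ for every Stein open set $O\subset A_g$ containing a product of $g$ elliptic curves.
\item[\rm(c)] $\M^{\rm Joh}$ is split.
\item[\rm(d)] $\nu(\M)\le3g-1$, and $\nu(\M)=g$ for $g\le5$.
\end{enumerate}
\end{theorem}

Taking $O$ affine in (b) gives dense Zariski open subsets of $\M$ with $\nu=g$ in every genus. We do not determine $\nu(\M)$ itself for $g\ge6$. The proof of (d) shows that it equals $g$ whenever $M_g$ is a union of $g-1$ affine open sets, as conjectured by Looijenga (see \cite{FP}). Fullarton and Putman \cite{FuP} proved that fewer affine sets do not suffice. That does not bound $\nu$, since a projected open set need not be Stein.

We prove the lower bounds by computing a period. Start with a genus $2$ curve, attach an elliptic tail at a moving point, and smooth the node. Repeat until the genus is $g$, and then let one more point move. Each moving point contributes one factor of the obstruction class (Lemma \ref{S1}). The last point is then replaced by a cluster of $n+2r$ punctures (Lemma \ref{S2}). Topologically this is Mess's tower of unit tangent bundles \cite{Mess,BBM}. The use of a moving point on an even spin curve comes from \cite{DW1}, and a single elliptic tail is used in \cite{CDN} to detect the obstruction class itself. The main work here is to find a non-vanishing property that survives iteration.

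The matching upper bounds come from the following count.

\begin{lemma}\label{fibres}
The fibres of the Torelli map $M_g^{ct}\to A_g$ on stable curves of compact type have dimension at most $g-2$.
\end{lemma}

\begin{proof}
The Jacobian determines the components of positive genus. Suppose there are $a$ elliptic components, $b$ components of higher genus and $c$ rational components. The $a+b+c-1$ nodes then depend on
$2(a+b+c-1)-a-3c\le a+2b-2\le g-2$ parameters.
\end{proof}

Section \ref{powers} relates $\nu$ to powers of the obstruction class and introduces the periods that detect them. Section \ref{spin} expresses the obstruction as a cup product and derives two tools from the Szeg\H{o} kernel. Section \ref{tails} constructs the families with elliptic tails, and Section \ref{moduli} proves the lower bounds. The upper bounds are proved in the appendix.

\section{Preliminaries: Projected open sets and periods}\label{powers}

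We work in the complex analytic category. Let $\mathfrak X$ be a supermanifold, or a smooth Deligne-Mumford superstack, with bosonic reduction $M$. Let $J$ be the ideal generated by the odd functions, and set $T=T_M$ and $E=J/J^2$. The local projections of $\cO_{\mathfrak X}/J^3$ form a torsor under $T\ot\wedge^2E$. Its class is the \emph{first obstruction}
\[ \omega\in H^1(M,T\ot\wedge^2E), \]
denoted by $\omega_2$ in \cite{DW1,DO}. It vanishes on every projected open set. Cup product and exterior product define its powers $\omega^k\in H^k(M,\wedge^kT\ot\wedge^{2k}E)$. The next lemma is the cup-length argument of Lusternik and Schnirelmann.

\begin{lemma}\label{cup}
If $\nu(\mathfrak X)\le k$, then $f^*\omega^k=0$ for every holomorphic map $f$ from a manifold $B$ to $M$.
\end{lemma}

\begin{proof}
The class $f^*\omega$ vanishes on open sets $U_1,\dots,U_k$ covering $B$, so it lifts to the cohomology of each pair $(B,U_i)$. The product of these lifts lies in the cohomology of $(B,\bigcup U_i)$, which is zero.
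\end{proof}

\noindent\emph{Periods.} Let $Z$ be a complex manifold of dimension $d$ with canonical bundle $K_Z$. A $\bar\partial$-closed form of type $(d,k)$ is closed, and a $\bar\partial$-exact one is exact. So a class in $H^k(Z,K_Z)$ has well-defined periods on compact $(d+k)$-cycles. We use two standard facts.

\begin{enumerate}
\item[(P1)] Let $Z\to B$ be a smooth proper family of curves. If the fibre integral of $c\in H^{k+1}(Z,K_Z)$ has a non-zero period, then so does $c$. Indeed, fibre integration preserves exact forms.
\item[(P2)] Let $D_1,\dots,D_l\subset Y$ be smooth divisors meeting transversally along $X$. A class $c\in H^k(Y,K_Y(\sum D_i))$ restricts to its residue in $H^k(X,K_X)$. The period of $c$ on a small $l$-torus bundle in $Y\setminus\bigcup D_i$ around a cycle $\gamma\subset X$ is $\pm(2\pi i)^l$ times the period of the residue on $\gamma$.
\end{enumerate}
The second is Leray's residue formula. A Dolbeault representative of $c$ is locally $\bigwedge dt_i/t_i$ times a smooth form. Its integral does not depend on the radii of the torus, and one lets them tend to zero.

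\medskip
\noindent\emph{Persistent classes.} A \emph{unipotent system} on a connected manifold $Z$ will mean a local system given by a finite-dimensional unipotent complex representation of $H_1(Z,\Z)$. It has a filtration with quotients $\C$. Duals, tensor products, symmetric powers and pullbacks of unipotent systems are unipotent systems.

Let $G$ be a holomorphic vector bundle on $Z$. We call $c\in H^k(Z,G)$ \emph{persistent} if, for every unipotent system $\U$ and every non-zero flat global section $e$ of $\U$, there is a holomorphic bundle map
\[ \tau:G\ot\U\to K_Z \]
such that $\tau(c\ot e)$ has a non-zero period. We allow $\U$ because some of the kernels used below are multivalued.

\section{Preliminaries: Spin curves, obstruction classes and Szeg\H{o} kernels}\label{spin}

For a family of curves we write $K$ for the relative dualizing sheaf, and we often omit pullbacks from the notation. The symbol $\doteq$ means equality up to a non-zero constant.

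\subsection{The obstruction as a cup square}

Let $\pi:X\to B$ be a family of compact nodal curves. Let $L$ be a line bundle on $X$ such that $L^{-1}$ and $L^{-2}$ have no sections on any fibre. We have vector bundles
\[ E(L)=\pi_*(K\ot L)=(R^1\pi_*L^{-1})^\vee,\qquad T(L)=R^1\pi_*L^{-2}. \]
Let $\chi(L)\in H^1(X,L^{-1}\ot E(L))=H^0(B,\operatorname{End}E(L))$ be the class of the identity, and put
\[ o(L)=\chi(L)\wedge\chi(L)\in H^2(X,L^{-2}\ot\wedge^2E(L))=H^1(B,T(L)\ot\wedge^2E(L)). \]
Both identifications come from the Leray spectral sequence. These classes commute with base change, and they have the following functoriality.

\begin{enumerate}
\item[(F)] A $B$-morphism $j:X'\to X$ and a map $j^*L^{-1}\to L'^{-1}$ induce maps $E(L')\to E(L)$ and $T(L)\to T(L')$. The classes $o(L)$ and $o(L')$ have the same image in $H^1(B,T(L')\ot\wedge^2E(L))$.
\end{enumerate}
Indeed, $\chi(L)$ and $\chi(L')$ have the same image in $H^1(X',L'^{-1}\ot E(L))$, namely the map $E(L')\to E(L)$.

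A map $f$ from $B$ to the bosonic reduction $SM_{g,n,2r}$ of $\M_{g,n,2r}$ is a family of smooth curves with an NS divisor $N$, a Ramond divisor $R$, and a line bundle $L$ with $L^2\cong K(R)$. The next lemma allows $n=0$ and $r=0$. It is a cup product version of the description of $\omega$ in \cite{DW2}, extended to arbitrary punctures.

\begin{lemma}\label{square}
We have $f^*E=E(L(N))$ and $f^*T=R^1\pi_*L^{-2}(-N)$. Up to a non-zero constant, $f^*\omega$ is the image of $o(L(N))$ under the natural map $T(L(N))\to f^*T$.
\end{lemma}

\begin{proof}
On the split super Riemann surface defined by $L$, the odd and even superconformal vector fields preserving the punctures form the sheaves
\[ \mathcal A^-=L^{-1}(-N),\qquad \mathcal A^+=K^{-1}(-R-N)=L^{-2}(-N). \]
Their first cohomology groups are the odd and even tangent spaces of supermoduli space \cite{DW1,DO}. This gives the first statement.

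The superconformal structure is locally generated by $\partial_\theta+\varrho\theta\partial_z$, where $\varrho=z$ at a Ramond puncture and $\varrho=1$ elsewhere. The odd superconformal fields are $u(z)(\partial_\theta-\varrho\theta\partial_z)$. The bracket of two of them sends $z$ to $-2u_1u_2\varrho$. So, up to a constant, the bracket $\mathcal A^-\times\mathcal A^-\to\mathcal A^+$ is multiplication followed by the inclusion $L^{-2}(-2N)\subset L^{-2}(-N)$.

Write $E$ for $f^*E$ and let $B_i=(B,\wedge^\bullet E/\wedge^{>i}E)$. The map $f$ extends canonically to $B_1$. Its further local extensions to $B_2$ form a torsor with class $f^*\omega$. By the local normal form above, deformations of the split family are trivial locally on $X$. The family over $B_1$ is glued by a cocycle $\chi_{ab}$ representing $\chi(L(N))$. Over $B_2$, the gluing maps $\exp\chi_{ab}$ fail the cocycle condition by the $2$-cocycle $\frac12[\chi_{ab},\chi_{bc}]$, with values in $\mathcal A^+\ot\wedge^2E$. The extensions over an open set $U\subset B$ are therefore the trivializations of this $2$-cocycle on $\pi^{-1}(U)$, modulo coboundaries. The class of this torsor is the image of the $2$-cocycle in $H^1(B,R^1\pi_*\mathcal A^+\ot\wedge^2E)$ under the Leray isomorphism.
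\end{proof}

\subsection{A moving point}

We call $(\pi:X\to B,L)$ an \emph{admissible family} of genus $h\ge2$ if $B$ is a connected manifold, the fibres $C$ are smooth of genus $h$, and
\[ L^2\cong K,\qquad H^0(C,L)=0\ \text{ for all }C,\qquad R^1\pi_*\Z\ \text{ is constant}. \]
Then $H^1(C,L)=0$ as well. By filtration, $L\ot\U$ has no cohomology on $C$ for any unipotent system $\U$. We write $E=E(L)$, $T=T(L)$, $\chi=\chi(L)$ and $\omega\doteq o(L)$.

Denote points of $X\times_BX$ by $(z,x)$ and the diagonal by $\Delta$. Let $E_j$ and $\Omega_j$ be the bundles on $X$ whose fibres at $x\in C$ are
\[ H^0(C,L^3(jx))\qquad\text{and}\qquad H^0(C,L^4(jx)), \]
and put $T_1=\Omega_1^\vee$. Taking leading coefficients gives exact sequences
\[ 0\to E\to E_1\to L\to0,\qquad 0\to E_1\to E_2\overset{\ell}{\to}L^{-1}\to0,\qquad 0\to L^{-2}\to T_1\to T\to0. \]
The manifold $X$ parameterizes spin curves with one NS puncture. Let
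\[ \omega_{\rm pt}\in H^1(X,T_1\ot\wedge^2E_1) \]
be the pullback of the first obstruction of $\M_{h,1,0}$. By Lemma \ref{square} it is the image of $o(L(\Delta))$, up to a constant.

\begin{lemma}\label{point}
If $\chi\wedge\omega^{k}\in H^{k+1}(X,L^{-1}\ot\wedge^kT\ot\wedge^{2k+1}E)$ is persistent, then so is $\omega_{\rm pt}^{k+1}$.
\end{lemma}

\begin{proof}
The space $\M_{h,1,0}$ is the universal curve over $\M_{h,0,0}$. Compute its obstruction in charts consisting of coordinates $(b|\eta)$ on the base and superconformal coordinates $(z|\theta)$ on the fibres. The resulting cocycle takes values in the homomorphisms $\Omega_1\to\wedge^2E_1$ that send $\Omega_0$ into $\wedge^2E$. Such a homomorphism induces maps $\Omega_0\to\wedge^2E$ and $L^2\to L\ot E$. The first gives the cocycle of $\omega$. The second is the coefficient of $\theta\eta$ in the transition functions of $z$. This is the odd Kodaira-Spencer cocycle, so its class is $\doteq\chi$.

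Now project a product of $k+1$ such homomorphisms along $\wedge^{2k+2}E_1\to L\ot\wedge^{2k+1}E$. A term survives only if one factor supplies $L$. That factor also supplies the line $L^{-2}\subset T_1$, so the other factors contribute only through their images in $T\ot\wedge^2E$. Since classes in $H^1(T_1\ot\wedge^2E_1)$ commute, the $k+1$ choices contribute with the same sign. The image of $\omega_{\rm pt}^{k+1}$ is therefore $\doteq\iota(\chi\wedge\omega^k)$, where $\iota$ is the inclusion in the exact sequence
\[ 0\to L^{-1}\ot\wedge^kT\overset{\iota}{\to}L\ot\wedge^{k+1}T_1\to L\ot\wedge^{k+1}T\to0, \]
tensored with $\wedge^{2k+1}E$.

It remains to extend any map $\tau:L^{-1}\ot\wedge^kT\ot\wedge^{2k+1}E\ot\U\to K_X$ along $\iota$. As $K_X=L^2\ot\pi^*K_B$, the obstruction lies in $H^1(X,L\ot\U^\vee\ot\pi^*G)$ for a vector bundle $G$ on $B$. This group vanishes because $R\pi_*(L\ot\U^\vee)=0$.
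\end{proof}

\subsection{Szeg\H{o} kernels}

Fix an admissible family. Let $\V$ be a unipotent system on $X\times_BX$, with restriction $\V_\Delta$ to the diagonal. Since $L\ot\V$ has no cohomology on the curves $C\times\{x\}$, there is a unique section $S_\V(z,x)$ of $L_z\ot\V\ot(L\ot\V_\Delta^\vee)_x$ whose only singularity is a simple pole along $\Delta$ with residue the identity. For $\V=\C$ this is the Szeg\H{o} kernel $S$. Let $E_{2,\V}$ be the bundle on $X$ with fibres $H^0(C\times\{x\},L^3(2x)\ot\V)$.

The first tool is a multivalued splitting of the leading coefficient map $\ell:E_{2,\V}\to L^{-1}\ot\V_\Delta$.

\begin{lemma}\label{rho}
There is a unipotent system $\W$ on $X$, with a non-zero flat section $a$, such that for every $\V$ there is a section
\[ \rho_\V\in H^0(X,E_{2,\V}\ot L\ot\V_\Delta^\vee\ot\W)\qquad\text{with}\qquad\ell(\rho_\V)=\operatorname{id}\ot a. \]
\end{lemma}

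\begin{proof}
Choose a symplectic basis of the constant group $H_1(C,\Z)$, and let $v_1,\dots,v_h$ be the holomorphic differentials normalized on the $A$-cycles. The bundle $L(-(h-1)x)$ has degree zero. So for $x$ in a small open set $U_\alpha\subset X$ it has a holomorphic connection $\nabla_\alpha$ along $C$, holomorphic in $x$, with trivial monodromy on the $A$-cycles. On overlaps
\[ \nabla_\alpha-\nabla_\beta=\sum_jc^j_{\alpha\beta}v_j,\qquad c^j_{\alpha\beta}\in2\pi i\Z. \]
Let $\W$ be the local system with flat local bases $a,w_\alpha^1,\dots,w_\alpha^h$, where $w^j_\alpha-w^j_\beta=c^j_{\alpha\beta}a$. It is a unipotent system, and
\[ \nabla=\nabla_\alpha\ot a-\sum_jv_j\ot w^j_\alpha \]
does not depend on $\alpha$. Apply $\nabla$ to $S_\V$ in the variable $z$. In a coordinate centred at $x$, a frame of $L(-(h-1)x)$ is $z^{h-1}\sqrt{dz}$, and in this frame $S_\V$ begins with $z^{-h}$. Hence $\nabla S_\V$ begins with $-h\,z^{-2}(dz)^{3/2}\ot a$. Take $\rho_\V=-\nabla S_\V/h$.
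\end{proof}

The kernel $S$ is antisymmetric, so in a local coordinate
\[ (z-u)S(z,u)=1+q\big(\tfrac{z+u}2\big)(z-u)^2+O((z-u)^4). \]
Here $12q$ is a projective connection \cite{Fay}. We call a coordinate \emph{projective} if $q=0$. Such coordinates exist locally, holomorphically in parameters, and any two differ by a M\"obius transformation. In a projective coordinate, $S^m-(z-u)^{-m}$ is holomorphic for $m\le4$.

The second tool removes poles of high order in a canonical way.

\begin{lemma}\label{proj}
Let $m\in\{3,4\}$, and let $D$ be a closed disc centred at $x\in C$ in a projective chart. There is a linear projection
\[ P_x:H^0(C\setminus D,L^m)\to H^0(C,L^m((m-1)x)) \]
which is independent of the chart, compatible with enlarging $D$, and holomorphic in all parameters. It preserves the Laurent coefficients of $z^{-1},\dots,z^{1-m}$. For $m=3$ there is also a projection for $L^3\ot\V$ with the same independence and holomorphy properties. It respects any filtration of $\V$ with quotients $\C$, and induces $P_x$ on these quotients.
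\end{lemma}

\begin{proof}
By Bol's lemma, the operator $\partial^{m-1}:L^{2-m}\to L^m$ is the same in all projective coordinates. For $z\notin D$, let $G(z,u)$ be the section of $L^{2-m}$ in the variable $u$ near $D$ which vanishes to order $m-1$ at $x$ and satisfies
\[ \partial_u^{m-1}G(z,u)=(m-1)!\,S(z,u)^m. \]
Integrating over a circle just outside $D$, put
\[ P_xs(z)=s(z)-\frac1{2\pi i}\oint G(z,u)s(u). \]
If $s$ is meromorphic with only a pole of order at most $m-1$ at $x$, the integral vanishes. Inside the chart, $G$ differs from $(u/z)^{m-1}/(z-u)$ by a holomorphic function. So the subtracted term is the part of the Laurent series of $s$ of degree at most $-m$, plus a holomorphic section. This proves the statements about $L^m$.

For $L^3\ot\V$, replace one of the three factors $S$ by the Szeg\H{o} kernel of $\V|_{C\times\{x\}}$. The formula then defines an endomorphism of $H^0(C\setminus D,L^3\ot\V)$. It is natural in $\V$ and is the identity on $H^0(C,L^3(2x)\ot\V)$. Both spaces are exact functors of $\V$. On their quotient the endomorphism is zero on each graded piece of the filtration. Its $(\operatorname{rank}\V)$-th power is the required projection.
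\end{proof}

\section{Elliptic tails}\label{tails}

In this section we pass from an admissible family $(X\to B,L)$ of genus $h$ to one of genus $h+1$. Fix an elliptic curve $F$ with flat coordinate $w$, and a flat line bundle $\varepsilon$ of order two on $F$. Let $p:Y\to X$ be a disc bundle around the zero section $X$ in the total space of $K^{-1}$. Its radius is a positive function on $X$, which we shrink finitely many times.

\medskip
\noindent\emph{The curves.} A point of $Y$ is a tangent vector $v$ at a point $x$ of a fibre $C$. Choose a projective coordinate $z$ centred at $x$, put $t=dz(v)$, and join $C$ to $F$ by the usual plumbing relation
\[ zw=t. \]
Another choice $z'=\alpha z/(1+\beta z)$ gives $t'=\alpha t$ and $w'=w(1+\beta z)=w+\beta t$. So the identity of $C$ and the translation of $F$ by $\beta t$ identify the two plumbed curves. The local families therefore glue to a family $\pi':\cX\to Y$ with smooth total space. The preimage of $X$ has two components, $D_1=X\times_BX$ and $D_2=X\times F$. Over $B'=Y\setminus X$ we get a family $X'\to B'$ of smooth curves, with constant homology $H_1(C)\oplus H_1(F)$.

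\medskip
\noindent\emph{The spin structure.} Define $\cL$ on $\cX$ to be $L$ on the part coming from $C$, the bundle generated by $\sqrt{dz}/z$ on the neck, and $L_x^{-1}\ot\varepsilon$ on the part coming from $F$. We identify $\sqrt{dz}/z$ with $(\sqrt{dz}|_x)^{-1}$ times a fixed flat frame of $\varepsilon$ near the origin. This is consistent, because $\sqrt{dz'}/z'=\alpha^{-1/2}\sqrt{dz}/z$. Since $dz/z^2=-dw/t$, we have $\cL^2\cong K$ on $X'$.

On a nodal fibre, $\cL$ restricts to $L(x)$ on $C$ and to $\varepsilon$ on $F$. It is an extension of $\varepsilon$ by $L$, so it has no cohomology. After shrinking $Y$, the family $(X'\to B',\cL)$ is therefore admissible. Moreover $\cL^{-1}$ and $\cL^{-2}$ have no sections on the nodal fibres. So $E'=E(\cL)$, $T'=T(\cL)$ and $o(\cL)$ are defined on all of $Y$.

\begin{lemma}\label{extend}
Every unipotent system on $X'$ extends to a unipotent system on $\cX$.
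\end{lemma}

\begin{proof}
There is an exact sequence $H_2(\cX)\to\Z^2\to H_1(X')\to H_1(\cX)\to0$, where the first map is intersection with $(D_1,D_2)$. A tail $F$ maps to $(1,-1)$. The curve traced by the node as $x$ runs over a fibre $C$ has intersection number $2-2h\ne0$ with $D_1+D_2$. So the kernel of $H_1(X')\to H_1(\cX)$ is finite, and it acts trivially in a unipotent representation.
\end{proof}

For a unipotent system $\V$ on $\cX$, put $E'_\V=\pi'_*(K\ot\cL\ot\V)$. Define $E_{2,\V}$ using $\V|_{D_1}$.

\begin{lemma}\label{compare}
After shrinking $Y$, independently of $\V$, there are isomorphisms $E'_\V\cong p^*E_{2,\V}$ and a bundle map $T'\to p^*T_1$ with the following properties. Along $X$, the isomorphisms are restriction of sections to $C$. The classes $o(\cL)|_X$ and $\omega_{\rm pt}$ have the same image in $H^1(X,T_1\ot\wedge^2E_2)$, up to a non-zero constant.
\end{lemma}

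\begin{proof}
Restrict a section to the part coming from $C$. There, identify $\V$ with its restriction to $t=0$ by parallel transport, and apply Lemma \ref{proj}. This gives a map $E'_\V\to p^*E_{2,\V}$ which is restriction to $C$ when $t=0$. On a nodal fibre, the subsheaf of $K\ot\cL$ vanishing on $C$ is $\varepsilon$, which has no cohomology. So for $\V=\C$ the map is an isomorphism along $X$, and hence on $Y$ after shrinking. By filtration it is then an isomorphism for every $\V$.

Next let $s$ be a section of $K\ot\cL^2$ on a fibre, that is, an element of $T'^\vee$. On the part coming from $F$ it is a one-form with values in $L_x^{-2}$. Its integral around the neck vanishes by Stokes' theorem. On the $C$ side, this says that the coefficient of $z^{-3}$ in $s$ is zero. So $P_xs\in\Omega_2$. Together with the period of $s$ on a fixed non-trivial cycle of $F$, this defines
\[ T'^\vee\to p^*(\Omega_2\oplus L^{-2}). \]
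When $t=0$, a section $s$ is a pair consisting of an element of $\Omega_2$ and a holomorphic form on $F$. So the map is an isomorphism along $X$, and hence on $Y$ after shrinking. Its inverse restricts to a map $p^*\Omega_1\to T'^\vee$, which along $X$ is extension by zero. We take the dual map.

The last statement is (F), applied to the inclusion of $D_1$ in the family of nodal curves. Indeed $\cL|_{D_1}=L(\Delta)$, and the maps in (F) are the inclusion $E_1\subset E_2$ and the dual of extension by zero.
\end{proof}

\section{Moduli of curves with colliding punctures}\label{moduli}

The lower bounds follow from two lemmas.

\begin{lemma}\label{S1}
For every $g\ge2$ there is an admissible family $X\to B$ of genus $g$ for which $\omega_{\rm pt}^{g-1}$ is persistent. Its Jacobians can be taken to lie in any given open set $O\subset A_g$ containing a product of $g$ elliptic curves.
\end{lemma}

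\begin{lemma}\label{S2}
Let $X\to B$ be an admissible family of genus $g$ for which $\omega_{\rm pt}^k$ is persistent, and let $n\ge0$, $r\ge1$. Then there are a manifold $Y^\circ$ over $B$ and a map $f:Y^\circ\to SM_{g,n,2r}$, with underlying family of curves $X\times_BY^\circ$, such that $f^*\omega^k\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} and of the lower bounds in Theorem \ref{sharp}]
Apply Lemma \ref{S2} to the family of Lemma \ref{S1}. Then $f^*\omega^{g-1}\ne0$, so $\nu(\M)\ge g$ by Lemma \ref{cup}. The family has constant homology and its Jacobians lie in $O$. So $f$ lifts to the Torelli cover and takes values in $\M|_O$, and the same argument applies to these spaces.
\end{proof}

\begin{proof}[Proof of Lemma \ref{S1}]
By Lemma \ref{point}, it suffices to construct for each $h\ge2$ an admissible family of genus $h$ for which $\chi\wedge\omega^{h-2}$ is persistent.

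For $h=2$, take a single curve $C$ with an even spin structure. The class $\chi$ is non-zero. For any $(\U,e)$ we have $H^0(C,L^{-1}\ot\U/\C e)=0$, so $\chi\ot e\ne0$. Serre duality gives a map $\tau$ with $\int_C\tau(\chi\ot e)\ne0$.

Suppose the family $X\to B$ of genus $h$ has been constructed, and put $k=h-1$. By Lemma \ref{point}, $\omega_{\rm pt}^k$ is persistent on $X$. Let $X'\to B'$ be the family of Section \ref{tails}, with classes $\chi'$ and $\omega'$. We show that $\chi'\wedge\omega'^k$ is persistent.

Let $(\U,e)$ be given on $X'$. Extend it to $\cX$ by Lemma \ref{extend}, and put $\V=\U^\vee$. With $(\W,a)$ as in Lemma \ref{rho}, choose
\[ \tau:\wedge^kT_1\ot\wedge^{2k}E_1\ot\U_\Delta\ot\W\to K_X \]
such that $\tau(\omega_{\rm pt}^k\ot e\ot a)$ has a non-zero period. Contraction with $\ell$, multiplication by $\rho_\V$, and $\tau$ give maps
\begin{align*}
\wedge^kT_1\ot\wedge^{2k+1}E_2&\to\wedge^kT_1\ot\wedge^{2k}E_1\ot L^{-1}\\
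&\to\wedge^kT_1\ot\wedge^{2k}E_1\ot\U_\Delta\ot\W\ot E_{2,\V}\to K_X\ot E_{2,\V}.
\end{align*}
Pull the composite back to $Y$. Using Lemma \ref{compare} and the isomorphism $p^*K_X\cong K_Y(X)$ given by $dt/t$, we obtain
\[ \sigma:\wedge^kT'\ot\wedge^{2k+1}E'\to K_Y(X)\ot E'_\V. \]
Elements of $E'_\V$ are sections of $K\ot\cL\ot\U^\vee$ on the fibres. Evaluating them turns $\sigma$ into a map on $X'$,
\[ \tau':\cL^{-1}\ot\wedge^kT'\ot\wedge^{2k+1}E'\ot\U\to K_{X'}. \]

The section $e$ gives a map $e:E'_\V\to E'$. Define $\sigma^\sharp:\wedge^kT'\ot\wedge^{2k}E'\to K_Y(X)$ by
\[ \sigma^\sharp(\xi)=\operatorname{tr}\big(E'\ni\phi\mapsto e\,\sigma(\phi\wedge\xi)\big). \]
Under Serre duality on each fibre, $\chi'$ is the identity of $E'$. By the projection formula, the fibre integral of $\tau'(\chi'\wedge\omega'^k\ot e)$ is therefore $\doteq\sigma^\sharp(\omega'^k)$. Up to a constant, this is the restriction to $B'$ of the class
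\[ \sigma^\sharp(o(\cL)^k)\in H^k(Y,K_Y(X)). \]

We compute its residue. Along $X$ the map $\sigma^\sharp$ factors through $\wedge^kT_1\ot\wedge^{2k}E_2$. By Lemma \ref{compare} we may replace $o(\cL)^k$ there by $\omega_{\rm pt}^k$. For $\xi\in\wedge^kT_1\ot\wedge^{2k}E_1$, contraction with $\ell$ sends $\phi\wedge\xi$ to $\ell(\phi)\xi$. So the endomorphism in the definition of $\sigma^\sharp(\xi)$ is $\phi\mapsto\ell(\phi)\,\tau(\xi\ot e\rho_\V)$. Its trace is
\[ \tau\big(\xi\ot\ell(e\rho_\V)\big)=\tau(\xi\ot e\ot a). \]
The residue is thus $\doteq\tau(\omega_{\rm pt}^k\ot e\ot a)$, which has a non-zero period. By (P2) and (P1), so does $\tau'(\chi'\wedge\omega'^k\ot e)$. This completes the induction.

Finally, Jacobians are dense in $A_2$. So $O$ contains $J(C)\times F_3\times\dots\times F_g$ for a smooth genus $2$ curve $C$ and elliptic curves $F_i$. Start with this curve and use $F_{h+1}$ as the tail at stage $h$. The condition that the new Jacobian times the remaining $F_i$ lie in $O$ is open on $Y$ and holds along $X$. So it holds after shrinking $Y$.
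\end{proof}

\begin{proof}[Proof of Lemma \ref{S2}]
Put $m=n+2r$. Let $Y$ be the set of points $(x_1,\dots,x_m)$ in the $m$-th fibre power of $X$ over $B$ such that every $x_i$ lies in a small hyperbolic disc around $x=x_1$. Then $p:Y\to X$, $(x_i)\mapsto x$, is a polydisc bundle. Its zero section $X$ is the small diagonal. Let $Y^\circ\subset Y$ be the open set where the points are distinct, and put
\[ R=x_1+\dots+x_{2r},\qquad N=x_{2r+1}+\dots+x_m. \]

The space $X\times_BY$ retracts by deformation onto its part over the zero section, where $\mathcal Q=\cO(R-2rx)$ is trivial. So the trivial square root extends to a square root $\mathcal Q^{1/2}$. For the same reason, outside the disc the canonical section of $\mathcal Q$ has a unique square root equal to $1$ over the zero section. Put $\cL=L(rx)\ot\mathcal Q^{1/2}$. Then $\cL^2\cong K(R)$, which defines $f$ on $Y^\circ$. The bundle $\cL(N)$ is identified with $L$ outside the disc, and with $L((r+n)x)$ over the zero section. The class $o(\cL(N))$ is defined on all of $Y$.

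We use three constructions on $Y$. Write $\rho=\rho_\C$.
\begin{enumerate}
\item[(i)] The inclusion $K^{-1}(-R-2N)\subset K^{-1}(-x)$ gives a map $T(\cL(N))\to p^*T_1$. Over $Y^\circ$ it factors through $f^*T$.
\item[(ii)] Restriction to the outside of the disc, followed by $P_x$, gives $E(\cL(N))\to p^*E_2$. Composing with $\phi\mapsto\phi\ot a-\ell(\phi)\rho$ gives $E(\cL(N))\to p^*(E_1\ot\W)$. Along $X$, this map sends $\phi\in E_1\subset E_{r+n}$ to $\phi\ot a$.
\item[(iii)] If the discs are small, $\beta=\rho/S$ is a $\W$-valued one-form on the disc whose only singularity is a simple pole at $x$ with residue $a$. Let $D=\sum_{i\ge2}\{x_i=x\}$. Then $\beta(x_2)\wedge\dots\wedge\beta(x_m)$ is a section of $K_Y(D)\ot p^*(K_X^{-1}\ot\W^{\ot(m-1)})$ with residue $a^{\ot(m-1)}$.
\end{enumerate}
Apply the persistence of $\omega_{\rm pt}^k$ to
\[ \U=\operatorname{Sym}^{2k}\W\ot\W^{\ot(m-1)},\qquad e=a^{2k}\ot a^{\ot(m-1)}, \]
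and let $\tau$ be the resulting map. Take the $k$-th exterior power of (i) and the $2k$-th exterior power of (ii), the latter with values in $\wedge^{2k}E_1\ot\operatorname{Sym}^{2k}\W$. Multiply by (iii) and apply $p^*\tau$. This gives
\[ \sigma:\wedge^kT(\cL(N))\ot\wedge^{2k}E(\cL(N))\to K_Y(D). \]
By (F), applied to $L(x)\subset L((r+n)x)$, the residue of $\sigma(o(\cL(N))^k)$ is $\doteq\tau(\omega_{\rm pt}^k\ot e)$. This has a non-zero period on a compact cycle $\gamma\subset X$. By (P2), $\sigma(o(\cL(N))^k)$ has a non-zero period on the torus bundle
\[ \{x\in\gamma,\ \operatorname{dist}(x_i,x)=i\delta\ \text{ for }2\le i\le m\} \]
for small $\delta>0$. The radii are distinct, so this cycle lies in $Y^\circ$. On $Y^\circ$ the class is an image of $f^*\omega^k$, by (i) and Lemma \ref{square}. Hence $f^*\omega^k\ne0$.
\end{proof}

Theorem \ref{main} also restricts partial projections. At most $n+r$ of the $2g-2+n+r$ odd moduli can be projected out globally.

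\begin{corollary}
If a morphism from $\M_{g,n,2r}$, with $g\ge2$ and $r\ge1$, to a smooth superstack $\mathfrak N$ is an isomorphism on bosonic reductions, then $\mathfrak N$ has odd dimension at least $2g-2$.
\end{corollary}

\begin{proof}
Local projections of $\mathfrak N$ induce local projections of $\M$. So $\omega(\M)^{g-1}$ is the image of $\omega(\mathfrak N)^{g-1}$, and therefore $\wedge^{2g-2}E_{\mathfrak N}\ne0$.
\end{proof}

\section{Appendix}

Here we prove the upper bounds in Theorem \ref{sharp}. The words affine and Stein refer to coarse spaces. We use the following facts.
\begin{itemize}
\item A superstack with Stein reduction is split. The obstructions lie in $H^1$ of coherent sheaves \cite{Green}, and pushforward to the coarse space is exact and preserves coherence.
\item A locally closed Stein subvariety of a complex space has a Stein open neighbourhood \cite{Siu}.
\item A covering space of a Stein manifold is Stein \cite{Stein}, and so is a space finite over a Stein space.
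\item A variety affine over a quasi-projective variety $S$ is closed in a vector bundle over $S$. So its base change to any Stein space is Stein.
\end{itemize}
The map $SM_{g,n,2r}\to M_{g,1}$ that remembers the first puncture is affine. Indeed, forgetting the spin structure is finite, and the complement of a non-empty set of sections in a smooth family of compact curves is affine over the base.

\subsection{Covers by $g$ split open sets}

The next argument is due to Roth and Vakil \cite{RV}.

\begin{lemma}\label{strata}
Let $S$ be $A_g$ or a point. Suppose that $M_g=Z_0\supset\dots\supset Z_s=\emptyset$ are closed subvarieties with each $Z_i\setminus Z_{i+1}$ affine over $S$. Then $SM_{g,n,2r}$ is a union of $s+1$ locally closed subvarieties affine over $S$.
\end{lemma}

\begin{proof}
It suffices to treat $\pi:M_{g,1}\to M_g$. The Weierstrass divisor $W$ is finite over $M_g$, and its complement is affine over $M_g$. Put $Z_{-1}=Z_0$, $Z_{s+1}=\emptyset$ and $Z_i'=\pi^{-1}Z_i\cup(W\cap\pi^{-1}Z_{i-1})$. For $0\le i\le s$, the set $Z_i'\setminus Z_{i+1}'$ is the disjoint union of its two closed subsets
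\[ \pi^{-1}(Z_i\setminus Z_{i+1})\setminus W\qquad\text{and}\qquad W\cap\pi^{-1}(Z_{i-1}\setminus Z_i). \]
Both are affine over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,(a), (b) and (d)]
The Torelli map is projective, so we may embed $M_g^{ct}$ as a closed subvariety of $A_g\times\mathbb P^l$. Let $Z\subset M_g^{ct}$ be closed, with fibres over $A_g$ of dimension at most $d$, where $d\ge1$. Containing a given irreducible variety of positive dimension imposes at least $j+1$ conditions on hypersurfaces of degree $j$ in $\mathbb P^l$. So a general hypersurface of degree $j\ge\dim A_g$ contains no $d$-dimensional component of any fibre. It cuts $Z$ in a closed set with fibres of dimension at most $d-1$, whose complement in $Z$ is affine over $A_g$.

By Lemma \ref{fibres}, after $g-2$ cuts we reach a closed set which is finite over $A_g$. The inclusion $M_g\subset M_g^{ct}$ is affine, being the complement of a $\mathbb Q$-Cartier divisor. So Lemma \ref{strata} applies with $S=A_g$ and $s=g-1$. The resulting $g$ subvarieties become Stein after base change to $O$ or to the Siegel upper half space $\mathfrak H_g$. Their Stein neighbourhoods give covers of $\M|_O$ and of $\M^{\rm Tor}$ by $g$ split open sets. This proves (a) and (b).

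For (d) take $S$ to be a point. Repeatedly removing a dense affine open set shows that $s=\dim M_g+1=3g-2$ is always possible. If $M_g$ is a union of $g-1$ affine open sets $U_i$, we can take $s=g-1$ and $Z_i=M_g\setminus(U_1\cup\dots\cup U_i)$. Such a cover exists for $2\le g\le5$ by \cite[Theorem 1]{FP}.
\end{proof}

\subsection{The Johnson cover is split}

\begin{proof}[Proof of Theorem \ref{sharp}\,(c)]
By the facts above, it suffices to show that the Johnson cover of $M_{g,1}$ is Stein.

Let $\cY$ be the manifold of stable pointed curves $(C,x)$ of compact type with a symplectic basis of $H=H_1(C,\Z)$. It is proper over $\mathfrak H_g$. Map $C$ to its Jacobian, sending $x$ to $0$, and form the Ceresa cycle $C-(-1)_*C$. Its Abel-Jacobi invariant is a holomorphic map $\cY\to\mathcal V/\wedge^3H$, where $\mathcal V$ is the vector bundle on $\mathfrak H_g$ with fibres $(F^2H^3(J(C)))^\vee$ (see \cite{Hain}). Pulling back the covering $\mathcal V\to\mathcal V/\wedge^3H$ gives a covering $\tilde\cY\to\cY$ and a proper map
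\[ \Phi:\tilde\cY\to\mathcal V \]
to a Stein manifold. Separating Dehn twists are loops around boundary divisors of $\cY$, so they lift to loops in $\tilde\cY$. The Johnson cover is therefore a covering space of a component of the locus $\tilde\cY^\circ\subset\tilde\cY$ of smooth curves. We show that $\tilde\cY^\circ$ is Stein.

\smallskip
\noindent\emph{The fibres of $\Phi$.} Fix a topological type and the components $C_v$ of positive genus, with base points $o_v$. Let $q_v\in C_v$ be the special point leading to $x$. Write $v<w$ if $C_v$ separates $C_w$ from $x$, and in that case let $q_{vw}\in C_v$ be the node leading to $C_w$. The image of $C_w$ in $J(C)$ is the translate of a fixed curve by
\[ a_w=(o_w-q_w)+\sum_{v<w}(q_{vw}-q_v). \]
So the Abel-Jacobi invariant is a constant plus $2\sum_w\theta_w\wedge a_w$, where $\theta_w\in\wedge^2H_1(C_w)$ is the class of $C_w$. The sub-Hodge structures $\theta_w\wedge H_1(C_v)\subset\wedge^3H$ are independent. Each is a copy of $H_1(C_v)$, except when $v=w$ and $C_v$ is elliptic. Hence along a fibre of $\Phi$ the classes $q_{vw}-q_v$ are locally constant, and so is $q_v$ if $C_v$ has genus at least $2$.

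By stability, every branch leading away from $x$ has positive genus. So each $C_v$ is locally constant as a pointed curve. Every irreducible component of a fibre of $\Phi$ thus lies over the image of a finite gluing map $\prod\overline M_{0,k_j}\to\overline M_{g,1}$ which varies only rational components.

\smallskip
\noindent\emph{A relatively ample boundary divisor.} For $1\le h\le g-1$, let $\delta_h$ be the boundary divisor where the side not containing $x$ has genus $h$. Put
\[ D=\sum_hb(h)\delta_h,\qquad b(h)=g^2h-h^3. \]
All coefficients are positive, and $b(g)=0$. A one-dimensional boundary stratum of a factor $\overline M_{0,k}$ varies a rational component with four special points. One of them leads to $x$, and the others lead to branches of genera $h_1,h_2,h_3>0$. Such a stratum has three degenerate fibres, and each node on the varying component contributes $-1$ to the degree of its boundary divisor. So the degree of $D$ on it is
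\[ \sum_{i<j}b(h_i+h_j)-\sum_ib(h_i)-b(h_1+h_2+h_3)=6h_1h_2h_3. \]
Label the points of $\overline M_{0,k}$ so that $0$ leads to $x$ and $i\ge1$ leads to a branch of genus $g_i>0$. The class
\[ 6\sum_{0<i<j<l}g_ig_jg_l\,\operatorname{pr}_{0ijl}^*[\mathrm{point}],\qquad \operatorname{pr}_{0ijl}:\overline M_{0,k}\to\overline M_{0,4}, \]
has the same degrees. One-dimensional strata span $H_2(\overline M_{0,k})$ \cite{Keel}, so this class is numerically equal to $D$. It is ample, because the product of the maps $\operatorname{pr}_{0ijl}$ is injective: they determine the rooted tree and the configuration of points on each component. Thus $\cO(D)$ is ample on every fibre of $\Phi$.

Since $\Phi$ is proper and $\mathcal V$ is Stein, $\cO(D)$ has a Hermitian metric of positive curvature on $\tilde\cY$. Let $s_D$ be its canonical section, and let $\varphi$ be a sufficiently fast growing plurisubharmonic exhaustion of $\mathcal V$. Then $-\log\|s_D\|^2+\varphi\circ\Phi$ is a strictly plurisubharmonic exhaustion of $\tilde\cY\setminus D=\tilde\cY^\circ$. So $\tilde\cY^\circ$ is Stein.
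\end{proof}

\end{document}
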